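\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\widetilde{u}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic formulas for generalized bootstrap percolation]{Asymptotic formulas for the probability of indefinite growth in generalized bootstrap percolation}
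\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Mahlburg bounded the second-order term in the logarithm of the probability of indefinite growth for the local $k$-percolation, modified, and Frob\"ose models. For all of these models we determine the probability itself up to a factor $1+o(1)$. The formulas contain two explicit stretched exponential corrections, a power of the density, and a positive constant. The proof rests on an exact linear recurrence that obeys a comparison principle although its coefficients have both signs.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In \cite{BM}, Bringmann and Mahlburg studied local versions of the $k$-percolation models of Holroyd, Liggett, and Romik \cite{HLR}. Let $q:=e^{-s}$ and $p:=1-q$. The sites of $\Z^2$ are independently \emph{empty} with probability $q$. A nonempty site is \emph{occupied}, except that a nonempty origin is \emph{active}. For $k\geq2$ there are two growth rules:
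\begin{itemize}
\item An occupied site within $\ell^1$-distance $k$ of an active site is activated.
\item An empty site $x$ is activated once $k$ of its neighbors $x\pm(i,0)$, $x\pm(0,i)$, $1\leq i\leq k-1$, are active.
\end{itemize}
Two models are attached to $k=1$. In the \emph{modified} model the first rule uses $\ell^\infty$-distance $1$, and an empty site needs one horizontal and one vertical active nearest neighbor. In the \emph{Frob\"ose} model the first rule uses $\ell^1$-distance $1$, and an empty site needs the other three corners of a unit square to be active. \emph{Indefinite growth} is the event that all of $\Z^2$ is eventually activated.

The leading exponent is governed by $\lambda_k:=\pi^2/(3k(k+1))$ \cite{Hol,HLR}. The following refinement extended work of Gravner and Holroyd \cite{GH08,GH09}.

\begin{theorem*}[Theorem 1.1 in \cite{BM}]
In each model there are $c_1,c_2>0$ such that, for small $s$,
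\[
c_1s^{-\frac12}\leq\log\Prob(\text{indefinite growth})+2\lambda_ks^{-1}\leq c_2s^{-\frac12}\left(\log s^{-1}\right)^{\frac52}.
\]
In the Frob\"ose model the exponent $\frac52$ may be replaced by $1$.
\end{theorem*}

Later work has concerned $k\leq2$. It is usually stated for the infection time $\tau$ of the unrestricted model, whose local analogue behaves like $\Prob(\text{indefinite growth})^{-1/2}$. Hartarsky and Morris \cite{HM} removed the logarithm for $k=2$, while Hartarsky \cite{Har} showed that a logarithm is needed in the modified model. Hartarsky and Teixeira \cite{HT} found the coefficient of $s^{-1/2}$ in the Frob\"ose model, with an error term that is a smaller power of $s^{-1}$. They also treated $k=2$, where one of the two bounds is proved in detail. For the modified model, Hartarsky, Maura, and Teixeira \cite{HMT} recently found the coefficient of $s^{-1/2}\log s^{-1}$. They also gave a one-sided bound for the coefficient of $s^{-1/2}$, which they expected to be sharp for the local model.

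In this paper we reduce the error in the exponent to $o(1)$ in every model. This is the two-dimensional counterpart of Andrews' conjecture on sequences without $k$-gaps, which was proved by Kane and Rhoades \cite{KR}.

Let $f_k$ be the decreasing solution of $f^k-f^{k+1}=x^k-x^{k+1}$ on $[0,1]$. For $z>0$ put
\[
f:=f_k(e^{-z}),\quad g(z):=-\log f,\quad r:=\frac{e^{-z}}{f},\quad [j]:=\sum_{l=0}^{j-1}r^l,\quad U:=\sum_{l=1}^klr^{l-1}.
\]
Let $\Gamma$ be the set of pairs of positive integers $(i,j)$ with $\min(i,j)=1$ and $i+j\leq k$, except that $\Gamma:=\{(1,1)\}$ in the modified model. \emph{Throughout the paper} $c:=2+\sqrt2$. Define
\[
\kappa(z):=-g'(z)+\frac{r^{2k}}{U^2}\sum_{(i,j)\in\Gamma}[i][j],\qquad
\mu_k:=2\sqrt c\int_0^\infty\kappa^{\frac12}\,dz,\qquad
\nu_k:=\int_0^\infty\frac{(g'')^{\frac12}}{(4c\kappa)^{\frac14}}\,dz.
\]
A rectangle $R$ of dimensions $(a,b)$ has \emph{size} $|R|:=a+b$. It is \emph{thick} if $k\leq2$ or $a,b\geq2k$. It is \emph{solid} if it is thick, contains the origin, and becomes entirely active when all sites outside it are declared empty. Let $\Delta_k$ be the least value of $kn-|R|$ over all configurations and solid rectangles $R$, where $n$ is the number of nonempty sites of $R$. Outside the modified model each occupied site enlarges the bounding box of the active set by at most $k$. Hence $\Delta_k$ is an integer with $\Delta_k\geq k-2$, and equality holds for $k\leq2$.

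\begin{theorem}\label{T:main}
For the Frob\"ose model $(k=1)$ and for every $k\geq2$, there is a constant $C_k>0$ such that, as $s\to0$,
\[
\Prob(\text{indefinite growth})\sim C_k\,s^{\alpha_k}\exp\left(-2\lambda_ks^{-1}+\mu_ks^{-\frac12}-\nu_ks^{-\frac14}\right),
\]
where
\[
\alpha_k:=\frac{\Delta_k}{k}+\frac{198+45\sqrt2}{64}-\frac{19\sqrt2-6}{64}\,\chi_k,\qquad\chi_k:=\frac{k}{\min(2k-1,k+2)}.
\]
\end{theorem}

\begin{theorem}\label{T:modified}
For the modified model there is a constant $C_{\mathrm{mod}}>0$ such that, as $s\to0$,
\[
\Prob(\text{indefinite growth})\sim C_{\mathrm{mod}}\,s^{\frac{78+13\sqrt2}{64}}\exp\left(-\frac{\pi^2}{3s}+\sqrt{\frac cs}\,\log\frac{16e^2}{cs}-\frac{\mathrm{B}\left(\frac14,\frac12\right)}{(4cs)^{\frac14}}\right),
\]
where $\mathrm B$ is the beta function.
\end{theorem}

\begin{remark}
In the Frob\"ose model $\mu_1=2\pi\sqrt c$, $\nu_1=(4c)^{-1/4}\mathrm B(\frac14,\frac14)$, and $\alpha_1=\frac{70+13\sqrt2}{32}$. For $k=2$ we have $\alpha_2=\frac{606+97\sqrt2}{192}$ and
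\[
\mu_2=2\sqrt c\int_0^\infty\sqrt{\frac{2+3r}{1+r}}\,\frac{dr}{1+r+r^2}=7.0545\ldots.
\]
We obtain $C_k$ and $C_{\mathrm{mod}}$ as limits and have no closed form for them. We also do not evaluate the integer $\Delta_k$ for $k\geq3$.
\end{remark}

\begin{remark}
After division by $2$, the terms of order $s^{-1/2}$ and larger for $k=1$ agree with \cite{HT,HMT}. The number $7.0545$ occurs in Theorem 1.3 of \cite{HT} as the coefficient in $\log\tau$ itself, whereas Theorem \ref{T:main} corresponds to $\mu_2/2$ in that normalization. We do not use any result of those papers.
\end{remark}

The proof begins with an inclusion--exclusion recurrence for the probability that a given rectangle grows indefinitely. Its comparison principle comes from recording which sites around a rectangle are known to be empty, an idea taken from the framed rectangles of \cite{HT}. We then trap the solution between approximate solutions of WKB type. Elvey Price, Fang, and Wallner \cite{EFW} used such a strategy for other recurrences in two variables. The approximation fails for very large and for bounded rectangles, and we prove that each of these ranges contributes a convergent factor. For $k\geq3$ the active set need not be a rectangle. To deal with this we dominate it by a rectangle process, in the spirit of the enhanced model of \cite{HLR}.

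Section \ref{S:Rec} contains the recurrence, and Section \ref{S:Scales} introduces the relevant scales. The approximate solutions are built in Section \ref{S:Approx}. Sections \ref{S:Large} and \ref{S:Small} treat large and small rectangles, and the two theorems are proved in Sections \ref{S:Proof} and \ref{S:Mod}. The modified model is excluded in Sections \ref{S:Scales}--\ref{S:Proof}. Implied constants may depend on $k$, and $\delta$ denotes a small positive constant.

\section{A recurrence for growth probabilities}\label{S:Rec}

\subsection{Definitions and notation}

For a set of sites $T$, let $R_T$ be the smallest rectangle containing $R\cup T$. A site has \emph{offset} $(i,j)$ if its horizontal and vertical distances from $R$ are $i$ and $j$. The sites with offsets $(i,0)$ and $(0,i)$, $1\leq i\leq k$, form two vertical and two horizontal \emph{strips} of $k$ lines each. The sites with offsets in $\Gamma$ are \emph{corner sites}. The strips and corner sites make up the \emph{frame} $\partial R$. Note that $\partial R\setminus R'\subseteq\partial R'$ whenever $R\subseteq R'$. To \emph{restrict} the process to a rectangle means to declare all sites outside it empty.

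For $k\geq4$, a \emph{pair} of a thick rectangle $R$ consists of two sites $x,y\notin R\cup\partial R$ at distance at most $2k$, with $x$ within distance $k$ of $R$ and $y$ within distance $k$ of $R\cup\{x\}$. Distances are in $\ell^1$. Passing to $R_{x,y}$ moves only the two sides at one corner, and it increases the size by at most $2k$. For $k\leq3$ there are no pairs.

\begin{lemma}\label{L:rules}\mbox{}
\begin{enumerate}
\item Suppose that $R$ is active and has both dimensions at least $k-1$. If $x\in\partial R$ is active or occupied, then $R_x$ becomes active.
\item Suppose that $R$ is thick, $\partial R$ is empty, and no pair is occupied. Then the process started from $R$ activates no empty site, and no site at distance more than $k$ from $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $k=1$, so let $k\geq2$. A site of offset $(1,0)$ has $k-1$ neighbors in $R$. Thus the column adjacent to $R$ fills as soon as it contains, or has as a neighbor, one more active site. The same holds for rows, and iterating gives (i).

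For (ii), the occupied sites outside $R$ within distance $k$ of it have both offsets at least $2$. As there is no occupied pair, they activate no further occupied site, and no site has two of them as neighbors. A site with $k-1$ neighbors in $R$ has none of them as a neighbor.
\end{proof}

\begin{definition}
For a function $v$ on thick rectangles and $E\subseteq\partial R$, let
\[
L_Ev(R):=\sum_{T\subseteq E}(-p)^{\#T}v(R_T),\qquad Lv(R):=L_{\partial R}v(R),\qquad Kv(R):=p^2\sum_{\text{pairs}}L_{E'}v(R_{x,y}).
\]
Here $E'$ is the union of the two strips of $R$ on the sides that the pair does not move. We write $v\succeq v'$ at $R$ if $L_Ev(R)\geq L_Ev'(R)$ for all $E\subseteq\partial R$. Taking $E=\emptyset$, this implies $v(R)\geq v'(R)$.
\end{definition}

\subsection{The comparison principle}

\begin{lemma}\label{L:IE}
Let $\Omega$ be a rectangle or $\Z^2$. Let $Y(R)$ be bounded random variables that depend only on sites outside $R$ and vanish unless $R\subseteq\Omega$. Suppose that $Y(R)=Y(R_x)$ whenever $x\in\partial R\cap\Omega$ is occupied. Then $v:=\Ex Y$ satisfies
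\[
L_Ev(R)=\Ex\big[Y(R);\ E\cap\Omega\text{ is empty}\big].
\]
\end{lemma}

\begin{proof}
Only sets $T\subseteq\Omega$ contribute, and for these $p^{\#T}v(R_T)=\Ex[Y(R);\,T\text{ is occupied}]$. Now apply inclusion--exclusion.
\end{proof}

Let $u(R)$ be the probability of indefinite growth when $R$ is initially active. Then $L_Eu(R)$ is the probability that this growth occurs and $E$ is empty. Lemma \ref{L:rules} (ii) and a union bound give
\begin{equation}\label{E:rec}
u\succeq0,\qquad 0\leq Lu\leq Ku.
\end{equation}
For $k\leq3$ this is the exact recurrence $Lu=0$. By \emph{layer $n$} we mean the thick rectangles with $n\leq|R|<n+2k$.

\begin{proposition}\label{P:comparison}
Suppose that $v\succeq0$ on layer $n$, and that $Lv(R)\geq t(R)Kv(R)$ with some $t(R)\geq0$ whenever $n'\leq|R|<n$. Then $v\succeq0$ for $n'\leq|R|<n$.
\end{proposition}

\begin{proof}
For $x\in\partial R\setminus E$, split the subsets of $E\cup\{x\}$ according to whether they contain $x$. This gives
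\[
L_Ev(R)=L_{E\cup\{x\}}v(R)+p\,q^{\#(E\cap R_x)}L_{E\setminus R_x}v(R_x).
\]
If $v\succeq0$ at all larger rectangles in the range, it follows that $L_Ev(R)\geq Lv(R)\geq t(R)Kv(R)\geq0$. Downward induction on $|R|$ finishes the proof.
\end{proof}

\section{Logarithmic probabilities and scales}\label{S:Scales}

We use the evaluation $\int_0^\infty g=\lambda_k$, which is Theorem 1 of \cite{HLR}. Dividing the equation for $f_k$ by $f-x$ gives $f=(1-e^{-z})[k]$. Therefore
\begin{equation}\label{E:param}
1-e^{-z}=\frac1{[k+1]},\qquad f=\frac{[k]}{[k+1]},\qquad -g'=\frac{r^k}{U}\sum_{l=0}^{k-1}(k-l)r^l,
\end{equation}
and $r$ decreases from $\infty$ to $0$ as $z$ increases.

Call a function of $z$ \emph{regular} if it is a $C^\infty$ function of $r/(1+r)\in[0,1]$. A regular function approaches its limits at $0$ and $\infty$ with errors $O(z^{1/k})$ and $O(e^{-z})$. Regularity is preserved by
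\[
D:=(1-e^{-z})\frac d{dz}=-\frac{[k]}{U}\,r\frac d{dr}.
\]
By \eqref{E:param}, the functions
\[
\frac{f^k}{1-e^{-z}},\qquad\frac{-g'}{r^k},\qquad\frac{\kappa}{r^k},\qquad\chi:=\frac{(1-e^{-z})g''}{\kappa}
\]
are regular and strictly positive on $[0,\infty]$. For $\chi$, use that $r^k/U$ has positive logarithmic derivative in $r$. As $z\to0$ we have $g=\frac1k\log z^{-1}+O(z^{1/k})$ and $\kappa\sim1/(k\chi_kz)$, so $\chi(0)=\chi_k$. As $z\to\infty$ we have $g\sim e^{-kz}$ and $\kappa\sim ke^{-kz}$, so $\chi(\infty)=k$.

For a rectangle of dimensions $(a,b)$, write
\[
m:=\frac{a+b}2,\qquad d:=\frac{a-b}2,\qquad z:=sm,\qquad G(m):=g(sm),\qquad V:=G''(m)d^2,
\]
and introduce the scales
\[
\sigma:=\frac{s}{1-e^{-z}},\qquad\eps:=\sqrt{s\kappa},\qquad h:=\sqrt{\sigma/\eps},\qquad\zeta:=\eps hd.
\]
Then $d/dm=\sigma D$, and $D\log\sigma$, $D\log\eps$, and $\eps/h^2$ are regular. Moreover,
\begin{equation}\label{E:scales}
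h^4\asymp m^{-1}+se^{kz},\quad\sigma d=h\zeta,\quad V=\chi\eps\zeta^2\ll1,\quad|G'|\leq\eps^2,\quad G''\asymp\sigma|G'|,\quad G^{(l+1)}\ll\sigma^l|G'|.
\end{equation}

For $M\geq1$ define $n(M)$ by $e^{-ksn(M)/2}=ksM$. We fix large constants $n_0$ and $M_0$, and work with sizes
\[
n_0\leq|R|\leq n(M_0)+O(1).
\]
On this range $h$ is as small as we wish, and $\int\sigma h^{1/2}\,dm\ll1$. Put $m_1:=n(M_0)/2$.

\section{Approximate solutions}\label{S:Approx}

\subsection{Uniform estimates}

Let
\[
F:=-2\int_m^\infty G-G'(m)d^2.
\]
A \emph{test function} is a function $v=e^\Psi$ with $\Psi=F+\psi$, where the derivatives of $\psi$ of each order $l\geq1$ are $O(\eps^lh^{l-1})$. Subscripts $a,b,m,d$ denote derivatives. Set
\[
X_1:=e^{\Psi_a},\quad X_2:=e^{\Psi_b},\quad\theta_1:=g(sb)-\Psi_a,\quad\theta_2:=g(sa)-\Psi_b,\quad\vartheta:=\eps+hV.
\]
The reason for the choice of $F$ is that, by convexity,
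\begin{equation}\label{E:convex}
G(b)-F_a=\big(G(m-d)-G(m)+G'(m)d\big)+\tfrac12V\geq\tfrac12V.
\end{equation}
Thus $\theta_i\geq V/2-O(\eps)$. Let $\Theta:=\prod_{i=1}^2\min(1,\eps+|\theta_i|)^2$. Its order of magnitude does not depend on $\psi$, and $\Theta\asymp\eps^4$ for bounded $\zeta$.

We next factor $L_E$. Let $S$ be the operator that moves a given side outward by one step. Let $N_l$ be the number of sites of $E$ in the first $l$ lines of its strip. Suppose that the corner sites in $T$ force this side to move by at least $i$. Summing over the part of $T$ in the strip then gives
\begin{equation}\label{E:Ai}
A_i(S):=q^{N_k}S^k+\sum_{l=i}^{k-1}q^{N_l}S^l(1-S)=A_0(S)+\sum_{l<i}q^{N_l}S^l(S-1).
\end{equation}
Hence $L_E$ is the sum, over sets $T'$ of corner sites in $E$, of $(-p)^{\#T'}$ times a product of four such operators. Their coefficients are frozen at $R$.

Write $A_0(X)=1-\sum_{l=1}^k\pi_l(fX)^l$, where $f$ is evaluated at $sb$ for a vertical strip. Then $\pi_l\geq0$. For a full strip $\pi_l=r^{l-1}/[k]$, and so $A_0(1/f)=0$. In general $q^{N_l}\leq q^{N_k-(k-l)b}$, and comparison with the full strip in \eqref{E:Ai} gives $A_0(1/f)\geq0$. Thus
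\begin{equation}\label{E:A0}
A_0(X_1)=1-\sum_l\pi_le^{-l\theta_1},\qquad\sum_l\pi_l\leq1,
\end{equation}
with equality for a full strip.

\begin{lemma}\label{L:uniform}
Let $v$ be a test function.
\begin{enumerate}
\item We have $Lv\ll\Theta v$ and $Kv\ll h^4\Theta v$.
\item If $\min(1,\theta_1,\theta_2)$ exceeds a large constant times $\vartheta$, then for every $E$ the ratio $L_Ev/v$ is within a factor $2$ of the product of the four positive numbers $A_0(X_i)$.
\item There is a constant $\zeta_0\geq2$ such that the following hold for $|\zeta|\geq\zeta_0$. The ratio $L_Ev/v$ is positive and has the same order for all test functions, and $Lv\asymp\Theta v$. If $z\geq1$, then $L_Ev\gg h^8q^{\#E}v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v(a+i,b+j)=v(a,b)X_1^iX_2^j\calE(i,j)$. By \eqref{E:scales}, the derivatives of $F$ of order $l\geq2$ are $\ll\sigma^{l-2}(\eps^2+\sigma V)\ll\vartheta^l$. So on bounded sets the $l$th differences of $\calE$ are $O(\vartheta^l)$.

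Substitute $S=X(1+\nabla)$, where $\nabla$ is the forward difference acting on $\calE$. By \eqref{E:A0}, $A_0(S)$ becomes a polynomial in $\nabla$ with bounded coefficients and constant term $A_0(X)$. We also have $X\asymp1/f$, where now $f$ is evaluated at $z$.

Consider a corner site of offset $(i,j)$. If $z\leq1$, then $p\ll(\eps f^i)(\eps f^j)$, and we give these two factors to the two sides that it touches. A touched side then contributes $O(\eps)$. If $z\geq1$, we give each of these sides the factor $\sqrt p\ll h^2$. Since
\begin{equation}\label{E:X}
X-1\ll G+V+\eps\ll h^{-2}\eps+V\qquad(z\geq1),
\end{equation}
\eqref{E:Ai} shows that a touched side contributes $O(\vartheta+h|A_0(X)|)$.

For a full strip $A_0(X)\ll\min(1,|\theta|)$, which gives the bound for $Lv$. A term of $Kv/v$ contains two full strips and a factor $O(p^2f^{-2k})=O(h^4\eps^2)$, and this completes (i). For $\theta\geq0$, \eqref{E:A0} gives $A_0(X)\geq1-e^{-\theta}$, and (ii) follows.

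By \eqref{E:convex}, (ii) applies when $|\zeta|$ is large. Changing $\psi$ changes $A_0(X)$ by $O(\eps)$. Finally, \eqref{E:Ai} and \eqref{E:X} give $q^{N_k}\ll A_0(X)+|X-1|\ll h^{-2}A_0(X)$. This proves (iii).
\end{proof}

\subsection{Expansion near the diagonal}

For $|\zeta|\leq\zeta_0$, call a quantity \emph{smooth} if it is a $C^\infty$ function of $(r/(1+r),h,\zeta)$, up to and including $r=0$, $r=\infty$, and $h=0$. Suppose that
\[
\psi=\Lambda(m)-h^{-1}\Phi,
\]
where $\Lambda'/\eps$ and $\Phi$ are smooth and $\Phi$ is even in $\zeta$. Let $\ell(z):=\sum_ll\pi_l=U/[k]$, and put
\[
\calR:=\frac{Lv}{\eps^4\,\ell(sa)^2\ell(sb)^2\,v}.
\]

\begin{lemma}\label{L:expansion}
The function $\calR$ is smooth and even in $\zeta$. With $Z:=\theta_1\theta_2$, $H:=\eps^2+G'-\Psi_{ab}$, and $\omega:=\sqrt c\,\eps$, we have
\begin{equation}\label{E:expansion}
\begin{split}
\eps^4\calR={}&Z^2-4HZ+2H^2+\Psi_{aa}\theta_2^2+\Psi_{bb}\theta_1^2+\Psi_{aa}\Psi_{bb}\\
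&-2\Psi_{aab}\theta_2-2\Psi_{abb}\theta_1+\Psi_{aabb}+(2c-4)\eps^2\omega\sigma J,
\end{split}
\end{equation}
where $J$ is smooth. If $\Lambda'=-2\omega+O(\eps h)$, then $J_0:=J|_{h=\zeta=0}$ is a regular function that does not otherwise depend on $\psi$. It satisfies $J_0(0)=2$ and $J_0(\infty)=0$.
\end{lemma}

\begin{proof}
Since $\sigma d=h\zeta$, regular functions evaluated at $sa$ or $sb$ are smooth. By Taylor's formula $\theta_i/\eps$ is smooth, and $\calE$ is a smooth function of our variables and of $(\eps i,\eps j)$. The operator $\nabla/\eps$ preserves such functions. By \eqref{E:A0}, so does $A_0(S)/\eps$.

Near $z=0$, a corner site has $p=\eps^2f^{i+j}\cdot(\text{smooth})$, and $f^iA_i$ has smooth coefficients. Near $z=\infty$, the operator $r^{-k}A_i$ preserves smoothness, and $\eps/(h^2r^k)$ and $p/(h^4r^k)$ are smooth and positive. There, $l$ corner sites that touch $l'\leq2l$ sides contribute $h^{4l-2l'}r^{kl}\cdot(\text{smooth})$ to $\calR$. Hence $\calR$ is smooth, and it is even by symmetry.

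The same description shows that the terms in which a side is touched twice are smooth multiples of $h^2$. The remaining terms have no corner site, one corner site, or two opposite corner sites. Up to smooth multiples of $h^2$ in $\calR$, we may replace $A_0(S)$ by $\ell\cdot(\theta-\partial)$, where $\partial$ differentiates $\calE$. On a touched side we may likewise replace $A_i(S)$ by $A_i(1/f)=r^k[i]/[k]$. The result is $P(\theta_1-\partial_i,\theta_2-\partial_j)\calE(0,0)$, where
\[
P(\theta_1,\theta_2):=\theta_1^2\theta_2^2-4\gamma\theta_1\theta_2+2\gamma^2,\qquad\gamma:=s(\kappa+g')=\eps^2+G'.
\]
Expanding this gives \eqref{E:expansion}.

Near $z=\infty$ every discarded term contains a factor $r^k$, so $J_0(\infty)=0$. At $z=0$ we have $A_0/\ell=(1-e^{-k\theta})/k$ and $f^iA_i=e^{-i\theta}$, and only offsets with $i+j=k$ survive. The discarded terms of order $\eps^5$ therefore have the symbol $-k(\theta_1+\theta_2)P$. At $h=\zeta=0$ they act on $\calE=e^{G'ij}$ with $\theta_1=\theta_2=\omega$. Since $c^2-4c+2=0$, they give
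\[
-kG'\left(\partial_{\theta_1}+\partial_{\theta_2}\right)\left(Z^2-4\eps^2Z+2\eps^4\right)=-2kG'(2c-4)\eps^2\omega.
\]
As $-kG'/\sigma\to1$, we find $J_0(0)=2$.
\end{proof}

Give $h$ weight $1$ and $\zeta$ weight $\frac12$, after dividing each quantity by its natural power of $\eps$. We now remove all terms of weight at most $2$ from $\calR$. Take
\[
\Lambda'=-2(\omega+\omega_1+\omega_2),\qquad h^{-1}\Phi=\tfrac12(\beta+\beta_1)d^2+\beta_2d^4,
\]
where $\omega_i/(\eps h^i)$, $\beta/(\eps^2h)$, $\beta_1/(\eps^2h^2)$, and $\beta_2/(\eps^4h^3)$ are regular. Let $\theta_\pm:=(\theta_1\pm\theta_2)/2$ and $y:=-\psi_{dd}/4$. Omitting terms that affect $\calR$ only in weight at least $3$, we have
\begin{gather*}
\theta_+=\omega+\left(G''d^2+\omega_1\right)+\left(\omega_2+\tfrac14\beta'd^2\right),\qquad
\theta_-=\tfrac12\beta d+\left(\tfrac12\beta_1d+2\beta_2d^3\right),\\
y=\tfrac14\beta+\left(\tfrac14\beta_1+3\beta_2d^2\right),\qquad H=\eps^2-y+\tfrac12\omega',\\
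\Psi_{aa},\Psi_{bb}=-y-\tfrac12\omega'\mp G''d,\qquad\Psi_{aab}=\Psi_{abb}=\tfrac12G'',\qquad\Psi_{aabb}=0.
\end{gather*}
Put $Y:=\theta_+^2-\theta_-^2-\omega^2+y$. Up to weight $1$, \eqref{E:expansion} equals $(2c-4)\eps^2Y$. This vanishes to that weight if
\begin{equation}\label{E:first}
\beta=\sqrt{8\omega G''},\qquad\omega_1=-\frac{\beta}{8\omega}.
\end{equation}
The part of weight $2$ is then
\[
(2c-4)\eps^2(Y+\omega\sigma J_0)-(3c-2)\eps^2\omega'+\left(4G''d\,\omega\theta_--4y\theta_-^2\right)+\left(2y^2-2\omega G''\right).
\]
By \eqref{E:first}, the last two brackets are $0$ and $-\omega G''$ in this weight, and
\[
Y=2\omega\omega_2+\tfrac12\omega\beta'd^2+\left(G''d^2+\omega_1\right)^2-\tfrac12\beta\beta_1d^2-2\beta\beta_2d^4+\tfrac14\beta_1+3\beta_2d^2.
\]
The coefficients of $d^4$, $d^2$, and $1$ therefore vanish when $\beta_2=(G'')^2/(2\beta)$, $\beta_1=\omega\beta'/\beta-G''/(8\omega)$, and
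\begin{equation}\label{E:second}
2\omega_2=\left(\frac32+\sqrt2\right)\frac{\omega'}{\omega}-\frac{\beta'}{4\beta}+\frac{19\sqrt2-6}{64}\,\frac{G''}{\eps^2}-\sigma J_0.
\end{equation}
With these choices $\calR\ll(h+\zeta^2)^3$. The pair $(D\log\omega,D\log\beta)$ equals $(-\frac12,-\frac54)$ at $z=0$ and $(-\frac k2,-\frac{3k}4)$ at $z=\infty$. Hence
\begin{equation}\label{E:ends}
\frac{2\omega_2}{\sigma}\bigg|_{z=0}=-\frac{39}{16}-\frac{\sqrt2}2+\frac{19\sqrt2-6}{64}\chi_k,\qquad
\frac{2\omega_2}{k\sigma}\bigg|_{z=\infty}=-\frac{42+13\sqrt2}{64}.
\end{equation}

\subsection{Supersolutions}

Normalize $\Lambda(m_1)=0$. Use a smooth cutoff in $\frac12\leq|\zeta|\leq1$ to arrange that $\Phi=1$ for $|\zeta|\geq1$, keeping $\Phi\asymp\min(\zeta^2,1)$. Define
\[
v_0:=e^{F+\Lambda},\qquad\tu:=v_0e^{-\Phi/h},\qquad w:=\tu\exp\left(\int_m^{m_1}\sigma h^{\frac12}\right)+h^5v_0.
\]
For $M\geq M_0$ and a small constant $\delta_0$, also define
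\[
w_M:=w+\left(\delta_0v_0-\tfrac12\tu\right)\exp\left(-\int_m^{n(M)/2}\eps h\right).
\]
The function $\tu$ is our approximation to $u$. We use $w$ to absorb its errors, and $w_M$ to absorb errors in the boundary values on layer $n(M)$.

\begin{proposition}\label{P:super}
We have
\[
Lw_M\geq Lw\gg h^{\frac52}\Theta w,\qquad L\tu\ll h^{\frac15}Lw,\qquad Kw\ll h^{\frac32}Lw.
\]
\end{proposition}

\begin{proof}
Every summand above is $v_0$ or $\tu$ times a function of $m$ with logarithmic derivative $-\eps e$, where $e=O(h)$. Lemma \ref{L:expansion} applies to these, with $\sqrt h$ as the smooth variable.

For a multiple $v$ of $v_0$, at $h=0$ we have $\theta_1=\theta_2=\omega+V$ and $H=\eps^2$. Since $c$ is the larger root of $x^2-4x+2$, Lemmas \ref{L:expansion} and \ref{L:uniform} (iii) give
\begin{equation}\label{E:flat}
Lv\geq\left(\delta\min(\zeta^2,1)-O(h)\right)\Theta v.
\end{equation}
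For the multiples of $\tu$ we have $e\in\{0,h^{5/2},-h\}$. The factor adds $\eps e/2$ to both $\theta_i$, and so
\begin{equation}\label{E:core}
\calR=\left(\sqrt c\,(2c-4)+O\big(h^{\frac9{10}}\big)\right)e+O\big(h^{\frac{27}{10}}\big)\qquad\text{for }|\zeta|\leq h^{\frac9{20}}.
\end{equation}

Choose $C'$ so that the bracket in \eqref{E:flat} exceeds $h$ when $\zeta^2\geq C'h$. For $\zeta^2\leq C'h$ we have $\tu\asymp v_0$. There the positive contributions from \eqref{E:core} dominate the negative ones from \eqref{E:flat}, both in $Lw$ and, if $\delta_0$ is small, in $L(w_M-w)$. For $C'h\leq\zeta^2\leq h^{9/10}$ all contributions are positive. For larger $|\zeta|$ we have $\tu\ll h^{20}v_0$, so the multiples of $\tu$ are negligible by Lemma \ref{L:uniform} (i). This proves the first claim and shows that $L\tu\ll h^{27/10}\Theta w$. The bound for $Kw$ follows from Lemma \ref{L:uniform} (i).
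\end{proof}

Let
\[
\calN(s):=s^{\alpha_k-\Delta_k/k}\exp\left(-2\lambda_ks^{-1}+\mu_ks^{-\frac12}-\nu_ks^{-\frac14}\right).
\]

\begin{lemma}\label{L:norm}
For $v\in\{\tu,v_0,w\}$ and fixed $R$, the ratio $s^{|R|/k}v(R)/\calN(s)$ has a positive limit as $s\to0$. For $s\leq|R|^{-k-1}$ it is within a bounded factor of this limit, uniformly in $R$.
\end{lemma}

\begin{proof}
We have
\[
-2\int_m^\infty G=-\frac{2\lambda_k}s+\frac{2m}k\left(1+\log\frac1{sm}\right)+O\big(mz^{\frac1k}\big).
\]
The integrals of $2\omega$ and $2\omega_1$ over $(0,\infty)$ are $\mu_ks^{-1/2}$ and $-\nu_ks^{-1/4}$. Their parts over $(0,m)$ and $(m_1,\infty)$ converge as $s\to0$. Since $\omega_2/\sigma$ is regular, $\int_m^{m_1}2\omega_2$ is a convergent quantity plus $\log s^{-1}$ times the sum of the two values in \eqref{E:ends}. That sum is $\Delta_k/k-\alpha_k$. All other terms in the exponents converge. Each error is $O(mz^{1/k}+s^\delta)$, which is bounded for $s\leq|R|^{-k-1}$.
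\end{proof}

\section{Large rectangles}\label{S:Large}

In this section we show that on layer $n(M)$ the function $u$ is close to a multiple of $\tu$, and that the multiple does not depend on $s$. We first let $s\to0$ and then $M\to\infty$.

\subsection{The scaling limit}

Define coordinates $(x,y)$ by $q^{ka}=kse^{-x}$ and $q^{kb}=kse^{-y}$, and let $\mathsf m:=e^{-(x+y)/2}$. Layer $n(M)$ tends to the line $\mathsf m=M$. Let $E_{ij}$ be a union of $i$ vertical and $j$ horizontal strips, and put
\[
v_{ij}(x,y):=\lim_{s\to0}\,(ks)^{-i-j}L_{E_{ij}}v\qquad(0\leq i,j\leq2).
\]
The test functions of Section \ref{S:Approx} converge with all derivatives in these coordinates, and we keep their names for the limits. We have $\eps/(ks)\to\sqrt{\mathsf m}$ and $h\to(k^2\mathsf m)^{-1/4}$. As in Lemma \ref{L:expansion}, for $|\zeta|\leq\zeta_0$,
\begin{equation}\label{E:Pij}
v_{ij}=\mathsf m^{\frac{i+j}2}v\cdot\left(P_{ij}\left(\frac{\theta_1}\eps,\frac{\theta_2}\eps\right)+O(h)\right),\qquad P_{ij}(t_1,t_2):=e^{-\partial_{t_1}\partial_{t_2}}\,t_1^it_2^j.
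\end{equation}
Note that $P_{22}(\sqrt c,\sqrt c)=0$, and that all other $P_{ij}(t,t)$ are positive for $t\geq\sqrt c$.

\begin{lemma}\label{L:limit}
The limits $u_{ij}$ exist locally uniformly and are continuous. We have $u_{22}=0$, and all other $u_{ij}$ are positive. Furthermore,
\begin{equation}\label{E:system}
\begin{aligned}
(e^{-y}-\partial_x)u_{ij}&=u_{i+1,j}+je^{-x}u_{i,j-1}&&(i<2),\\
(e^{-x}-\partial_y)u_{2j}&=u_{2,j+1}+2e^{-y}u_{1j}&&(j<2).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Say that $R$ is in state $(i,j)$ if $E_{ij}$ is known to be empty and nothing else is known outside $R$. We call the corresponding sides \emph{blocked}. Then $(ks)^{-i-j}L_{E_{ij}}u$ is $e^{-iy-jx}$ times the probability of growth from this state. From state $(2,2)$ that probability is $O(s)$.

If $i<2$, reveal the columns next to an unblocked vertical side until one is nonempty. With probability $kse^{-y}$ the first $k$ are empty, and the state becomes $(i+1,j)$. Otherwise the width increases by at most $k$, and by exactly $1$ with probability $1-o(1)$. Now reveal the new sites of the $j$ blocked horizontal strips. One of them is occupied with probability $jks+o(s)$. Given this, with probability $1-o(1)$ the line just beyond that strip is nonempty and the new sites of the other blocked strips are empty. We are then in state $(i,j-1)$, after a bounded change of dimensions. If $i=2$ and $j<2$, do the same in the vertical direction.

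Each step thus ends in one of our states, except with probability $o(s)$. Over $O(1/s)$ steps the rescaled geometric waiting times converge to exponential ones, and we obtain the following process. For $i<2$, $x$ increases at unit speed, $i$ increases at rate $e^{-y}$, and $j$ decreases at rate $j$. For $i=2$ and $j<2$, $y$ increases at unit speed, $j$ increases at rate $e^{-x}$, and $i$ decreases at rate $2$. The state $(2,2)$ is absorbing.

We must also control large times. For each $T$, a path that is never absorbed almost surely reaches a state with $x\geq T$ and $j<2$, or one with $y\geq T$ and $i<2$. In the first case, let an unblocked horizontal side and a vertical side of the discrete rectangle advance alternately by $T,2T,3T,\dots$ in the new coordinates. The expected number of runs of $k$ empty lines met on the way is $O(Te^{-T/k})$, uniformly in $s$. If there is none, then a quadrant becomes active, and almost surely so does the plane. The second case is symmetric.

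It follows that the growth probabilities converge to the probabilities of never being absorbed, along any convergent sequence of starting points. These are positive outside state $(2,2)$. Their backward equations are \eqref{E:system}.
\end{proof}

\begin{lemma}\label{L:cone}
Let $v$ be a fixed linear combination of $u$ and our test functions. If all nine $v_{ij}$ are positive on a compact set, then $v\succeq0$ on a neighborhood of that set for small $s$.
\end{lemma}

\begin{proof}
Write $A_0(S)=q^{N_k}S^k+Q(S)(1-S)$. For a full strip, $Q$ is a polynomial $Q_0=1+O(s^{1/k})$. We may invert $Q_0$, up to an error $O(s^5)$, by finitely many iterations. Induction on $i+j$ then shows that the differences $(ks)^{-i-j}(1-S_a)^i(1-S_b)^jv$, $i,j\leq2$, converge locally uniformly to continuous functions. Here $S_a$ and $S_b$ increase $a$ and $b$ by one.

For general $E$, we may therefore replace each factor $A_0(S)$ by
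\[
q^{N_k}+Q(1)(1-S)=c_0+c_1\left(q^{kb}+Q_0(1)(1-S)\right),\qquad c_1:=Q(1)/Q_0(1)\asymp1.
\]
The total error is $o(1)$ times the product of the four numbers $q^{N_k}+s\asymp c_0+c_1s$. By \eqref{E:Ai}, the terms with corner sites are $O(s)$ times this product. Finally, $c_0\geq0$ because $q^{N_l+kb}\leq q^{N_k+lb}$. Hence $L_Ev$ is a nonnegative combination of the quantities $v_{ij}+o(1)$, uniformly in $E$.
\end{proof}

This proof also shows that $v_{22}=\lim(ks)^{-4}Lv$.

\begin{proposition}\label{P:apriori}
There are constants $c_1,c_2>0$ such that, for small $s$ and $n_0\leq|R|<n(M_0)$,
\[
u\preceq c_2w,\qquad Lu\ll h^{\frac32}Lw,\qquad\text{and}\qquad u\geq c_1\tu\quad\text{if }\zeta^2\leq h.
\]
\end{proposition}

\begin{proof}
All $w_{ij}$ are positive, by \eqref{E:Pij}, Lemma \ref{L:uniform} (iii), and Proposition \ref{P:super}. On layer $n(M_0)$, the term $-G'd^2$ of $F$ gives $v_0\gg e^{\delta(x-y)^2}$. So for large $|x-y|$, Lemma \ref{L:uniform} (iii) gives $L_Ew\geq q^{\#E}\geq L_Eu$. On the remaining compact set, Lemma \ref{L:cone} gives $c_2w\succeq u$ for large $c_2$. By \eqref{E:rec} and Proposition \ref{P:super}, we have $L(c_2w-u)\geq K(c_2w-u)$. Proposition \ref{P:comparison} now proves the first claim. The second follows from $Lu\leq Ku\leq c_2Kw$.

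For the third, choose $\delta$ such that $\delta w\leq\tu/2$ for $\zeta^2\leq h$. Since $h$ is small, $v:=\tu-\delta w$ satisfies $Lv\leq-\frac\delta2Lw$, and hence $v_{22}<0$. Also $v\preceq0$ for $|\zeta|\geq\zeta_0$. Lemmas \ref{L:limit} and \ref{L:cone} give $u\succeq2c_1v$ on layer $n(M_0)$ for small $c_1$. Proposition \ref{P:comparison} extends this to the whole range.
\end{proof}

\subsection{The limiting profile}

Let $\xi:=\zeta/\sqrt h$ and $b_0:=(8k\sqrt c)^{1/2}$. For bounded $\xi$, we have $\tu/v_0\to e^{-b_0\xi^2/2}$ as $\mathsf m\to\infty$.

\begin{lemma}\label{L:profile}
There are a constant $C>0$ and a sequence $M\to\infty$ such that, on the line $\mathsf m=M$,
\[
u_{ij}/(v_0)_{ij}\to Ce^{-b_0\xi^2/2}\qquad\big((i,j)\neq(2,2)\big),
\]
locally uniformly in $\xi$.
\end{lemma}

\begin{proof}
Abbreviate $P_{ij}:=P_{ij}(\sqrt c,\sqrt c)$. Let $\phi$ be the vector with the eight entries
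\[
\phi_{ij}:=u_{ij}\big/\big(P_{ij}\,\mathsf m^{\frac{i+j}2}v_0\big).
\]
By Proposition \ref{P:apriori} and \eqref{E:Pij}, $0\leq\phi_{ij}\ll e^{-\delta\xi^2}+h^5$ for $|\zeta|\leq1$.

We have the identity $t_1P_{ij}(t_1,t_2)=P_{i+1,j}(t_1,t_2)+jP_{i,j-1}(t_1,t_2)$, and its mirror image. For $v_0$ we also have $\theta_i/\eps=\sqrt c+hW(\xi)+O(h^2+h|\zeta|)$, where $W(\xi):=k\xi^2-b_0/(8\sqrt c)$. So \eqref{E:system} becomes
\[
\mathsf m^{-\frac12}\partial\phi+Q\phi=hW\phi+O\big((h^2+h|\zeta|)\|\phi\|\big),
\]
where $\partial$ is $\partial_x$ for $i<2$ and $\partial_y$ for $i=2$. Here $Q$ generates a Markov chain in which every state has total rate $\sqrt c$. For $i<2$ it jumps to $(i+1,j)$ and $(i,j-1)$ at rates $P_{i+1,j}/P_{ij}$ and $jP_{i,j-1}/P_{ij}$. From $(2,j)$ it jumps to $(2,j+1)$ and $(1,j)$ at rates $P_{2,j+1}/P_{2j}$ and $2P_{1j}/P_{2j}$. Its only recurrent class is $\{1,2\}\times\{0,1\}$.

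Now freeze $h$ at its value on $\mathsf m=M$, and set
\[
\tau:=\sqrt M(x+y+2\log M),\qquad\eta:=\sqrt M(x-y),\qquad t:=h\tau.
\]
For bounded $t$ we have $\mathsf m/M=1+O(h)$ and $\xi\sim\sqrt h\,\eta/2$. Thus, for $|\zeta|\leq1$,
\[
(\partial_\tau\pm\partial_\eta+Q)\phi=h\rho,\qquad\rho=W\phi+O(\|Q\phi\|)+o(1),
\]
and $\rho$ is bounded. Let $I_T$ be the chain with generator $Q$. Let $\eta_T$ move with velocity $1$ when $i<2$ and velocity $-1$ otherwise. For bounded $\xi$ and $T\leq1/h$ this motion stays in $|\zeta|\leq1$, so
\begin{equation}\label{E:Duhamel}
\phi_{I_0}(\tau,\eta_0)=\Ex\,\phi_{I_T}(\tau+T,\eta_T)-h\int_0^T\Ex\,\rho_{I_{T'}}(\tau+T',\eta_{T'})\,dT'.
\end{equation}

We need two facts about this motion. First, if $t_1t_2=c$, then
\[
\frac{P_{ij}(t_1,t_2)}{P_{ij}}\exp\left(-(t_1-\sqrt c)\frac{\tau+\eta}2-(t_2-\sqrt c)\frac{\tau-\eta}2\right)
\]
solves the equation with $\rho=0$. Taking $t_2-t_1=2\lambda$ small gives
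\[
\Ex\,e^{\lambda(\eta_T-\eta_0)}=(1+O(\lambda))\exp\left(T\big(\sqrt{c+\lambda^2}-\sqrt c\big)\right).
\]
So $(\eta_T-\eta_0)/\sqrt T$ is asymptotically normal, with mean $0$ and variance $c^{-1/2}$.

Second, two copies started in any states at distance $o(\sqrt T)$ have laws at time $T$ at total variation distance $o(1)$. To see this, first couple the states, which takes a tight amount of time. The state $(1,0)$ is always followed by $(2,0)$. Condition on the sequence of states and on all jump times, except for the jumps from $(1,0)$ to $(2,0)$ that are followed by another jump before $T$. These remaining times are independent and uniform on their intervals. Hence $\eta_T$ is a constant plus a sum of independent symmetric uniform variables. Its conditional density is unimodal, and it is $O(T^{-1/2})$ with probability $1-o(1)$. A shift by $o(\sqrt T)$ changes such a law by $o(1)$.

Apply \eqref{E:Duhamel} with $T=t_0/h$ and $t_0$ small. The integral term is $O(t_0)$. The two facts then show that the entries of $\phi$ are asymptotically equal and asymptotically equicontinuous in $(t,\xi)$. Along a subsequence they converge locally uniformly on $\R^2$ to one function $\phi_\infty\ll e^{-\delta\xi^2}$, and $Q\phi\to0$. The limit of \eqref{E:Duhamel} is the integral form of
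\[
\partial_t\phi_\infty=\left(-\frac1{8\sqrt c}\,\partial_\xi^2+W\right)\phi_\infty.
\]
The operator on the right is a harmonic oscillator. Its lowest eigenvalue is $0$, with eigenfunction $e^{-b_0\xi^2/2}$. Since $\phi_\infty$ stays bounded in $L^2$ as $t\to\infty$, all of its other Hermite coefficients vanish. Hence $\phi_\infty=Ce^{-b_0\xi^2/2}$, and $C\geq c_1$ by Proposition \ref{P:apriori}.
\end{proof}

\begin{corollary}\label{C:layer}
Along this sequence there are numbers $\delta_M\to0$ such that $\pm(u-C\tu)\preceq\delta_Mw_M$ on layer $n(M)$, once $s$ is small in terms of $M$.
\end{corollary}

\begin{proof}
For $|\zeta|\geq\zeta_0$, both $L_Eu$ and $L_E\tu$ are $O(h^5L_Ew_M)$, by Lemma \ref{L:uniform} (iii) and Proposition \ref{P:apriori}. For $|\zeta|\leq\zeta_0$ we use Lemma \ref{L:cone}. We have $u_{22}=0$ and $\tu_{22}\ll h^{1/5}(w_M)_{22}$. For the other indices, \eqref{E:Pij} gives $(w_M)_{ij}\gg(v_0)_{ij}$. It remains to see that $u_{ij}-C\tu_{ij}=o((v_0)_{ij})$. For bounded $\xi$ this is Lemma \ref{L:profile}, and for large $\xi$ both terms are $O(e^{-\delta\xi^2}+h^5)(v_0)_{ij}$.
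\end{proof}

\section{Small rectangles}\label{S:Small}

\subsection{Combinatorial setup}

Let $\calA(B)$ be the final active set of the process started at the origin and restricted to $B$. We call $B$ \emph{spanned} if it is the bounding box of $\calA(B)$. We say that $B$ \emph{spans} $B'$ if the process started from an active $B$ and restricted to $B'$ has bounding box $B'$. A \emph{block} is a rectangle with both dimensions at least $k-1$. By Lemma \ref{L:rules}, a maximal block of $\calA(B)$ has no active site in its frame. In particular, distinct maximal blocks are disjoint.

We explore the configuration as follows, starting from an active origin. A \emph{state} consists of a spanned box $B$, all of whose sites have been revealed, and a set $E$ of sites outside $B$ that have been found empty. At each step we reveal a new site that the first growth rule would activate if it were occupied. We choose it by a fixed rule that gives priority to the frame of the maximal block of $\calA(B)$ containing the origin, if there is such a block. If the site $x$ is occupied, we replace $B$ by $B_x$ and reveal the rest of $B_x$. If no site is available, then growth has stopped.

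A state is \emph{clean} if $B$ is solid and $E\subseteq\partial B$. Given a clean state, indefinite growth has probability $q^{-\#E}L_Eu(B)$. For $k\leq2$ every state is clean. In the rest of this section we let $k\geq3$ and show that clean states occur early.

\begin{proposition}\label{P:clean}
Fix $A>0$. For rectangles $R\ni0$ of large size $n$, there are events $\calB(R)$ with the following properties. They depend only on the sites of $R$, do not depend on $s$, and imply that $R$ is spanned.
\begin{enumerate}
\item If the exploration visits $R$ without passing through a clean state with size in $[n/4,n/2]$, then $\calB(R)$ occurs.
\item For $s=n^{-k-1}$ we have $\Prob(\calB(R))\,w(R)\ll_An^{-A}\calN(s)$.
\end{enumerate}
\end{proposition}

We postpone the proof until after three lemmas. Until then $s=n^{-k-1}$, and all sizes are at most $n$. A \emph{window} consists of two rectangles $B\subseteq B'$ with $|B|\geq n/8$ and $n^{3/4}\leq|B'|-|B|\leq3n^{3/4}$. It is \emph{balanced} if every side advances by at least $(|B'|-|B|)/100$.

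\subsection{Probability estimates}

\begin{lemma}\label{L:cross}
Let $B\subseteq B'$ and $|B|\geq n/8$.
\begin{enumerate}
\item We have $\Prob(B\text{ spans }B')\leq n^{O(1)}w(B)/w(B')$ and $\Prob(B\text{ is spanned})\leq n^{O(1)}\calN(s)/w(B)$.
\item For a window that is not balanced, the first bound gains a factor $\exp(-\delta n^{1/4})$.
\item The second bound gains a factor $O_J(n^{-J/4})$ if we also require that there are rectangles $Q_1,\dots,Q_J$ with empty frames such that each member of the sequence
\[
\left[-\tfrac n{2000},\tfrac n{2000}\right]^2,\ Q_1,\ \dots,\ Q_J,\ B
\]
contains the $2k$-neighborhood of the preceding one.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge the initial and final rectangles by $n_0$ on each side, and let $\Omega$ be the enlarged final rectangle. This changes the bounds by factors $n^{O(1)}$. For a start at the origin, use Lemma \ref{L:norm}.

Run the following rectangle process inside $\Omega$. Absorb occupied frame sites for as long as possible, then absorb one occupied pair chosen by a fixed rule, and repeat. By Lemma \ref{L:rules} (ii), the true process stays within distance $k$ of the terminal rectangle. So on the events in question, the terminal rectangle is \emph{nearly full}, meaning that it comes within $n_0+k$ of each side of $\Omega$.

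Start this process at a thick rectangle $R$. If it ends nearly full, let $Y(R)$ be the product of $m^{1/4}$ over the rectangles at which a pair is absorbed. Otherwise let $Y(R):=0$. By Lemma \ref{L:IE}, $\varphi:=\Ex Y$ satisfies
\[
L\varphi\leq m^{\frac14}K\varphi+\mathbf 1_{\text{nearly full}}.
\]
Here $h\asymp m^{-1/4}$, so $m^{1/4}Kw\leq\frac12Lw$. On nearly full rectangles $Lw\geq n^{-O(1)}w(\Omega)$. Also $w\succeq0$ by Proposition \ref{P:apriori}. Proposition \ref{P:comparison} therefore gives $\varphi\leq n^{O(1)}w/w(\Omega)$, which proves (i). In (iii), the rectangle process can leave $Q_j$ only by absorbing a pair, and it then still lies in $Q_{j+1}$. Hence $Y\gg_Jn^{J/4}$, and (iii) follows.

For (ii), let $x_1,\dots,x_4$ be the advances of the sides from $B$ in cyclic order, with the slow side first. Let $x:=\sum x_i$, and let $\eps_0$ be the value of $\eps$ at $B$. We replace $w$ by
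\[
v:=\exp\left(F-\eps_0\left(10x_1+1.7(x_2+x_3+x_4)+n^{-\frac78}x^2\right)\right).
\]
The proofs of Lemmas \ref{L:uniform} and \ref{L:expansion} treat the sides separately, so they apply with one value $\theta_i$ for each side. For bounded $\zeta$ they give
\[
\eps^4\calR=\theta_1\theta_2\theta_3\theta_4-\eps^2(\theta_1+\theta_3)(\theta_2+\theta_4)+(2+o(1))\eps^4.
\]
This is $\gg\eps^4$, by \eqref{E:convex} and because $(\frac1{10}+\frac1{1.7})\frac2{1.7}<1$. For large $|\zeta|$, Lemma \ref{L:uniform} (ii) gives $Lv\gg\Theta v$. It also gives $v\succeq0$ on the layer where $x$ is a large constant times $n^{7/8}$.

As before, the probability is at most $n^{O(1)}v(B)/v(B')$. With $x=|B'|-|B|$ and $x_1\leq x/100$, we have
\[
\frac{v(B)}{v(B')}\leq e^{F(B)-F(B')+1.79\eps_0x},\qquad\frac{w(B)}{w(B')}\geq n^{-O(1)}e^{F(B)-F(B')+1.84\eps_0x},
\]
where the second bound uses $\sqrt c>1.84$. Since $\eps_0x\asymp n^{1/4}$, this proves (ii).
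\end{proof}

\begin{lemma}\label{L:rows}
Suppose that the last $k$ columns of $B$ do not contain the origin, and that they contain exactly one occupied site, which lies in the last column. Let $Y$ be the set of rows in which the last column meets $\calA(B)$. If $Y$ contains $k-1$ consecutive rows, then $Y$ is an interval, and all $k$ columns are active in the rows of $Y$.
\end{lemma}

\begin{proof}
Call a row \emph{full} if its sites in the $k$ columns all lie in $\calA(B)$. The first empty site to be activated in these columns must have the occupied site as a neighbor, and $k-1$ active neighbors to the left of the columns. So the row of the occupied site is full.

Consider the first site activated in these columns in any other row. It has $i\leq k-1$ active neighbors to the left of the columns, and at least $k-i$ active vertical neighbors. By induction the latter lie in full rows. The sites of the new row can now be activated from left to right, since each has at least $i$ active neighbors on its left. So this row is also full, and it lies within distance $k-1$ of an earlier full row. If $k-1$ full rows are consecutive, they contain a block, which absorbs all the others by Lemma \ref{L:rules} (i).
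\end{proof}

Fix a small $\delta_1>0$. Consider a balanced window with $0\in B$, in which both dimensions of $B$ are at least $n/1000$. Let $(a',b')$ be the dimensions of $B'$. A \emph{right bar} is a rectangle in $\calA(B')$ to the right of $B$, of width $k$ and height at least $b'-\delta_1n/200$. Bars on the other sides are defined in the same way. The window is \emph{bad} if $B$ and $B'$ are spanned, and either some side has no bar or $B'\setminus B$ contains more than $2n^{3/4}$ occupied sites.

\begin{lemma}\label{L:bad}
Given the configuration in $B$, such a window is bad with probability at most $\exp(-\delta n^{3/4})\,w(B)/w(B')$, where $\delta>0$ depends on $\delta_1$.
\end{lemma}

\begin{proof}
Starting from $\calA(B)$, activate the occupied sites of $B'$ one at a time. Label each occupied site of $B'\setminus B$ by the advances $(i,j)$ of the bounding box that it causes, so that $i+j\leq k$. Unused sites get the label $(0,0)$. Call a site \emph{ordinary} if it lies in a row or column of $B$ and advances its side by $k$. Call the other sites \emph{exceptional}.

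We count the possible sets of occupied sites, giving weight $p$ to each site. Choose first the exceptional sites and their labels. These determine the lines that contain the ordinary sites. We compare with
\[
\Pi:=(pb')^{\frac{a'-a}k}(pa')^{\frac{b'-b}k}\leq e^{O(\sqrt n)}\,w(B)/w(B'),
\]
where the inequality follows from \eqref{E:convex}. Relative to $\Pi$, an ordinary site has total weight at most $1$. An exceptional site with label $(i,j)$ has weight $O(p(pn)^{-(i+j)/k})$. There are $O(n^{3/2})$ positions in the corner regions. There are $O(n^{7/4})$ other positions, and at those $i+j<k$. So an exceptional site has total weight $O(\sqrt n)$, and the configurations with $I$ exceptional sites have probability at most $\Pi\cdot O(\sqrt n)^I/I!$. If there are more than $2n^{3/4}$ occupied sites, then $I\geq n^{3/4}$, and we are done.

Now suppose that there is no right bar. Choose the ordinary sites on the right last, in order from left to right. Such a site in column $x+k$ must lie in a row in which column $x$ is active for the process restricted to the part of $B'$ up to column $x$. This set of rows is determined by the earlier choices.

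For all but $3I+1$ of these sites, Lemma \ref{L:rows} applies to the $k$ columns ending at $x$. Since there is no bar, it leaves at most $(1-\delta_1/200)b'$ rows. As the window is balanced, we gain the factor $1-\delta_1/200$ at least $n^{3/4}/(100k)-4I-1$ times. Summing over $I$ costs only $e^{O(\sqrt n)}$.
\end{proof}

\subsection{Existence of clean states}

\begin{proof}[Proof of Proposition \ref{P:clean}]
Take $J$ large in terms of $A$, and let $\delta_1:=1/(20J)$. Let $\calB(R)$ be the event that $R$ is spanned and one of the following holds:
\begin{itemize}
\item There is an unbalanced or bad window $B\subseteq B'\subseteq R$ of spanned rectangles.
\item $R$ contains rectangles $Q_1,\dots,Q_J$ as in Lemma \ref{L:cross} (iii).
\end{itemize}
In the first case $B$ spans $B'$ and $B'$ spans $R$. Reveal $B$, $B'\setminus B$, and $R\setminus B'$ in turn, and sum over the $n^{O(1)}$ windows. Lemmas \ref{L:cross} and \ref{L:bad} then give (ii).

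For (i), suppose that the exploration visits $R$ and that there is no such window. Let $B(t)$ be the first visited box of size at least $t$. Split the growth after size $n/8$ into windows. Across any stretch of at least $n^{3/4}$ in size, each side advances by at least one hundredth of the total. In particular $B(n/4)\supseteq[-n/1000,n/1000]^2$.

Let $n/4\leq t\leq n/2-3\delta_1n$ and $B':=B(t+\delta_1n)$. We claim that $\calA(B')\supseteq B(t)$. The last window before $B'$ has a right bar. Let $Q$ be the maximal block of $\calA(B')$ that contains it. The rows of $Q$ include those of $B(t)$. No site of $Q$ has an active neighbor outside $Q$. So any $k$ consecutive rows of $Q$ contain a nonempty site of $Q$, since otherwise none of their sites could be activated first. Thus $Q$ has at least $n/(600k)$ nonempty sites, while $B'\setminus B(t)$ has at most $3\delta_1n$. Hence $Q$ meets $B(t)$, and so it contains the right edge of $B(t)$. The same holds on the other sides. The four maximal blocks meet at the corners and therefore coincide, which proves the claim.

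Now suppose that every site chosen between $B'$ and $B(t+2\delta_1n)$ lies in the frame of the maximal block containing the origin. This block absorbs each occupied site so chosen, and every side of the box advances by more than $k$. At the end the block is the whole box, and the sites revealed before $B'$ lie inside it. The state is then clean.

If no clean state occurs, there is consequently a rectangle with an empty frame between $B(t)$ and $B(t+2\delta_1n)$. Taking $t=n/4+3j\delta_1n$ for $1\leq j\leq J$ gives $Q_1,\dots,Q_J$.
\end{proof}

We now return to general $s$, and put $n_*:=s^{-1/(k+1)}$.

\begin{corollary}\label{C:tail}
If $A$ is large enough, then for large $N\leq n_*$,
\[
\sum_{N\leq|R|\leq n_*}\Prob\big(\calB(R),\ R\text{ solid}\big)\,w(R)+\sum_{n_*-k<|R|\leq n_*}n_*^{A/2}\,\Prob\big(\calB(R)\big)\,w(R)\ll N^{-1}s^{\Delta_k/k}\calN(s).
\]
\end{corollary}

\begin{proof}
Let $n=|R|$ and $s':=n^{-k-1}\geq s$. A configuration in $R$ with at least $j$ nonempty sites, where $j\ll n$, is at most $O((s/s')^j)$ times as likely at $s$ as at $s'$. We may take $j=(n+\Delta_k)/k$ if $R$ is solid, and $j=n/k$ if $R$ is spanned. By Lemma \ref{L:norm}, $w(R)/\calN$ is larger at $s$ than at $s'$ by a factor $O((s'/s)^{n/k})$. Now apply Proposition \ref{P:clean} (ii) at $s'$, and sum over the $O(n^3)$ rectangles of each size.
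\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:Proof}

Write $\calN_1:=s^{\Delta_k/k}\calN(s)$. We must show that $\Prob(\text{indefinite growth})/\calN_1$ has a positive finite limit. Fix a large $N$, and let $M$ belong to the sequence of Lemma \ref{L:profile}. For $k\leq2$, the events $\calB(R)$ below are understood to be empty.

We first define a function that accumulates the errors. Write $R\Rightarrow R'$ if the process started from $R$ and restricted to $R'\supseteq R$ fills $R'$. Summing over thick $R'$ with $n_0\leq|R'|<n(M)$, let
\[
\varphi(R):=\sum_{R'}\Prob(R\Rightarrow R')\,Lw(R'),\qquad\varphi_0:=\sum_{R'}\Prob(R'\text{ is solid})\,Lw(R').
\]
By Lemmas \ref{L:rules} and \ref{L:IE}, we have $Lw\leq L\varphi\leq Lw+K\varphi$ in this range. Hence $L(2w-\varphi)\geq K(2w-\varphi)$, and Proposition \ref{P:comparison} gives $\varphi\leq2w$. On rectangles that are not thick, $u$ and $\varphi$ are at most $s^{-O(1)}w$, as we see by passing to the minimal thick rectangles that contain them.

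To bound $\varphi_0$, restrict the exploration to $R'$. Stop it at the first solid box of size at least $n_0$, or when the size exceeds $n_*-k$. The resulting box $R$ either has bounded size or satisfies $\calB(R)$. If $R'$ is solid, then $R\Rightarrow R'$, and this event depends only on sites outside $R$. Lemma \ref{L:norm} and Corollary \ref{C:tail} therefore give
\begin{equation}\label{E:phi0}
\varphi_0\ll\calN_1,\qquad\text{uniformly in }M.
\end{equation}

For $N\leq|R|<n(M)$, Propositions \ref{P:super} and \ref{P:apriori} give
\[
|L(u-C\tu)|\leq\eta\,L\varphi,\qquad\text{with }\eta\ll N^{-\frac1{20}}+M^{-\frac1{20}}.
\]
Corollary \ref{C:layer} and Proposition \ref{P:comparison} then show that, in this range,
\begin{equation}\label{E:final}
\pm(u-C\tu)\preceq\delta_Mw_M+\eta\,\varphi.
\end{equation}

Let $\pi(R,E)$ be the probability that the first clean state of size at least $N$ is $(R,E)$. By Propositions \ref{P:apriori} and \ref{P:clean} (i) and Corollary \ref{C:tail},
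\begin{equation}\label{E:decomp}
\Prob(\text{indefinite growth})=\sum_{N\leq|R|\leq4N}\sum_E\pi(R,E)\,q^{-\#E}L_Eu(R)+O\left(N^{-1}\calN_1\right).
\end{equation}
Denote this finite sum by $\Sigma(u)$, and define $\Sigma(v)$ for other functions in the same way.

Each $\pi(R,E)$ is a polynomial in $p$ that vanishes to order at least $(|R|+\Delta_k)/k$. Also $|R_T|\leq|R|+k\,\#T$. So by Lemma \ref{L:norm}, $\Sigma(\tu)/\calN_1$ has a finite limit as $s\to0$. In the same way $\Sigma(w_M)\ll_N\calN_1$, uniformly in $M$. The states in \eqref{E:decomp} are disjoint events, and on each of them $R\Rightarrow R'$ implies that $R'$ is solid. Since $q^{-\#E}\to1$, Lemma \ref{L:IE} gives $\Sigma(\varphi)\leq2\varphi_0$ for small $s$.

Combining these facts with \eqref{E:phi0} and \eqref{E:final}, we see that the upper and lower limits of $\Prob(\text{indefinite growth})/\calN_1$ are finite and differ by
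\[
O_N(\delta_M)+O\big(N^{-\frac1{20}}+M^{-\frac1{20}}\big).
\]
Letting $M\to\infty$ and then $N\to\infty$ shows that the limit $C_k$ exists.

Finally, take a solid configuration that attains $\Delta_k$. Adding occupied sites at offsets $(k,0)$ and $(0,k)$ preserves this property. So we may assume that its rectangle $R$ is large and has $|a-b|\leq k$. Proposition \ref{P:apriori} and Lemma \ref{L:norm} give
\[
\Prob(\text{indefinite growth})\geq p^{\frac{|R|+\Delta_k}k}u(R)\gg\calN_1,
\]
and hence $C_k>0$.\qed

\section{Proof of Theorem \ref{T:modified}}\label{S:Mod}

In the modified model $r=1/(e^z-1)$, $\kappa=g''=r(1+r)$, and $Lu=0$. Corner sites dominate the growth up to sizes of order $s^{-1/2}$, and we must adjust $\tu$ there. In return, the approximation holds all the way down to a single site.

\subsection{The approximate solution}

Let $\varpi:=\sqrt{cs}$ and $\tilde z:=z+\varpi$. Define $G,F,V,\sigma,\eps,h$ with $\tilde z$ in place of $z$, on the range $1\leq m\leq m_1+O(1)$. Put
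\[
\rho:=1-e^{-\tilde z},\qquad h_1:=h\rho^{-\frac12},\qquad h_2:=h\rho^{\frac12}=h_1\rho,\qquad\zeta:=\eps h_2d.
\]
Then $h_1\leq1$, the parameters $h_2\leq h$ are small throughout, and
\[
\eps=h_1^2(1-\rho),\quad\sqrt s=h_1^2\rho\sqrt{1-\rho},\quad\sigma=\eps h_1h_2,\quad G'=-\eps^2\rho,\quad V=\eps\zeta^2,\quad\sigma d=h_1\zeta.
\]
From now on \emph{smooth} refers to the variables $(h_1,\sqrt{1-\rho},\zeta)$, with $\zeta$ bounded and $|h_1\zeta|\leq\frac12$. Let $\tilde\theta:=G(b)-\Psi_a$ and $r_b:=1/(e^{sb+\varpi}-1)$. For a full vertical strip, \eqref{E:Ai} reads
\begin{equation}\label{E:Amod}
A_0(X_1)=e^{-\tilde\theta}\left(e^{\tilde\theta}-1+(e^\varpi-1)r_b\right),\qquad A_1(X_1)=e^{\varpi-\tilde\theta}r_b.
\end{equation}
We take
\[
\psi=\Lambda-h_2^{-1}\Phi,\qquad\Lambda'=-2\eps B_0,\qquad\Phi=\tfrac12B_1\zeta^2+B_2\zeta^4,
\]
where the $B_i$ are smooth and independent of $\zeta$. By \eqref{E:Amod}, $A_0/\eps$ and $\sqrt pA_1/\eps$ are smooth. Hence $\calR$ is smooth, as in Lemma \ref{L:expansion}. Write $\calR=\calR_0+\calR_1\zeta^2+\calR_2\zeta^4+O(\zeta^6)$.

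\begin{lemma}\label{L:mod}
The $B_i$ can be chosen so that $B_1,B_2>0$, $B_0$ vanishes at $\rho=0$, and
\[
\calR_0\ll h_1^2h_2^2,\qquad\calR_1\ll h_1h_2,\qquad\calR_2\ll h_1.
\]
\end{lemma}

\begin{proof}
At $h_1=0$ we have $\calR=Z_0^2-4Z_0+2$, where
\[
Z_0=\left(B_0+\sqrt{c(1-\rho)}+\zeta^2\right)^2-\left(\tfrac12B_1\zeta+2B_2\zeta^3\right)^2.
\]
Solving $Z_0=c+O(\zeta^6)$ gives $B_0=\sqrt c\,(1-\sqrt{1-\rho})$, $B_1^2=8\sqrt c$, and $B_2=1/(2B_1)$ there. We keep this constant value of $B_2$. Derivatives of the $B_i$ enter $\calR$ only with a factor $h_1$. So the coefficients of $h_1$ in $\calR_0$ and $\calR_1$ determine $\partial_{h_1}B_0$ and then $\partial_{h_1}B_1$ at $h_1=0$, uniquely and smoothly.

The face $\rho=0$ is the limit $s\to0$ with $m\sqrt s$ fixed. There the differences of $\calE$ and the terms with adjacent corner sites vanish. If primes denote the horizontal strips, we are left with
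\begin{equation}\label{E:factor}
Lv/v=\left(A_0A_0'-cpA_1A_1'\right)\left(A_0A_0'-(4-c)pA_1A_1'\right).
\end{equation}
The first factor vanishes when $(e^{-\Psi_a}-sb)(e^{-\Psi_b}-sa)=cs$. At $d=0$ this holds with $B_0=0$. Put $x:=1/(\sqrt c\,h_1^2)$ and $y:=h_1B_1/2$, so that $x\sim\rho/\varpi$ and the coefficient of $d^2$ in $\Psi$ is $\sigma(1-y)$. The coefficient of $d^2$ in the equation then gives
\[
\frac{dy}{dx}=y^2-\frac{(1-y)(2-y)}x.
\]
This Riccati equation is solved in terms of modified Bessel functions by
\[
y=\left(1+\sqrt{\frac x2}\,\frac{K_0(\sqrt{8x})}{K_1(\sqrt{8x})}\right)^{-1}.
\]
By the asymptotic series for $K_0$ and $K_1$, the resulting $B_1$ is positive and smooth up to $h_1=0$.

By uniqueness, the data on the two faces agree to first order in $h_1$ where the faces meet. Define $B_1$ by adding the Riccati solution to the linear Taylor polynomial at $h_1=0$, and subtracting their common part.

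It remains to solve $\calR_0=0$ for $B_0$. The derivatives of $B_0$ enter only through $\Lambda''$ and higher derivatives, and hence with a factor $h^2=h_1h_2$. The partial derivative of $\calR_0$ with respect to $B_0$ is nonzero on both faces. The implicit function theorem and one further correction give $\calR_0\ll h^4$. Now $\calR_1$ vanishes at $\rho=0$, and to second order at $h_1=0$. So $\calR_1\ll h_1^2\rho=h_1h_2$.
\end{proof}

Cut off $\Phi$ as before, and define $v_0,\tu,w,w_M$ with $h_2$ in place of $h$. Lemma \ref{L:uniform} remains true. Indeed, $g(sb)\geq G(b)$, and the bound $p\ll(\eps\rho)^2$ handles corner sites for $z\leq1$. Also, large $|\zeta|$ forces $\eps=V/\zeta^2$ to be small.

We check the two estimates used in Proposition \ref{P:super}. The perturbations are now $e\in\{0,h^2h_2^{1/2},-h_2\}$. By Lemma \ref{L:mod}, \eqref{E:core} holds for $|\zeta|\leq h_2^{9/20}$, with error $O(h^2h_2^{7/10})$ and with a coefficient of $e$ that lies between two positive constants.

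The estimate \eqref{E:flat} also holds with $h_2$ in place of $h$. It is enough to consider $|\zeta|\leq\zeta_0$. For small $h_1$ it follows from smoothness, since $\calR\ll h_2$ at $\zeta=0$, and $\calR\gg\zeta^2$ at $h_1=0$. If $h_1\geq\delta$, then $\eps\asymp1$ and $\rho\asymp h_2\asymp\sqrt s$. In this case \eqref{E:factor} holds with error $O(\sqrt s)$, and $pA_1A_1'\asymp1$. By \eqref{E:convex} and \eqref{E:Amod}, both $A_0/A_1$ and $A_0'/A_1'$ are at least $\varpi(1+\delta'V-O(\sqrt s))$ for some $\delta'>0$. This gives \eqref{E:flat}.

The proof of Proposition \ref{P:super} now yields
\[
Lw_M\geq Lw\gg h^2h_2^{\frac12}\Theta w,\qquad L\tu\ll h_2^{\frac15}Lw.
\]
In the scaling limit of Section \ref{S:Large} the shift $\varpi$ disappears, $h_2/h\to1$, and $\psi$ agrees with \eqref{E:first} up to weight $1$. So that section applies unchanged. By Corollary \ref{C:layer} and Proposition \ref{P:comparison},
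\[
|u-C\tu|\leq\delta_Mw_M+O\big(M^{-\frac1{20}}\big)w
\]
at $R=\{0\}$ for small $s$. At this rectangle $w$ and $w_M$ are $O(\tu)$. Letting $M\to\infty$, we obtain
\begin{equation}\label{E:modfinal}
\Prob(\text{indefinite growth})\sim Cp\,\tu(\{0\})=Cp\,e^{F(\{0\})+\Lambda(1)}.
\end{equation}

\subsection{Evaluation of the exponent}

From $g(z)=\log z^{-1}+z/2+O(z^2)$ we get
\begin{equation}\label{E:Fmod}
F(\{0\})=-\frac{\pi^2}{3s}+2\sqrt{\frac cs}\,(1-\log\varpi)-\log s+\text{const}+o(1).
\end{equation}
Write $2B_0=\rho\,(e_0+h_1e_1+h_1^2e_2+h_1^3e_3)$, where the $e_i$ are smooth and only $e_3$ depends on $h_1$. Then
\begin{equation}\label{E:Lambdamod}
\Lambda(1)=\int_{s+\varpi}^{sm_1+\varpi}\left(h_1^{-2}e_0+h_1^{-1}e_1+e_2+h_1e_3\right)\frac{d\tilde z}\rho.
\end{equation}

We identify $e_0,e_1,e_2$ by letting $s\to0$ with $z$ fixed. In this limit $\tu$ has the form considered in Section \ref{S:Approx}, and $\calR$ has no terms of weight at most $2$. So \eqref{E:first} and \eqref{E:second} apply, and
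\[
\eps B_0=(\omega+\omega_1+\omega_2)(z)+g(\tilde z)-g(z)+O\big(s^{\frac54}\big).
\]
Only $J_0$ has to be recomputed. We have $A_0=1-e^{-\theta}$, $A_1=re^{-\theta}$, and $\gamma=sr^2$. The terms of order $\eps^5$, including those with adjacent corner sites, have the symbol
\[
(\theta_1+\theta_2)\left(-Z^2+6\gamma Z-4\gamma^2+2\gamma^2/r\right).
\]
Applying this to $\calE=e^{-srij}$ at $\theta_1=\theta_2=\omega$ gives $\sigma J_0=s(2r+cr^2)$. Hence \eqref{E:second} yields
\[
2\omega_2/s=-cz^{-2}-\tfrac98z^{-1}+O(1)\qquad\text{as }z\to0.
\]

Now substitute $z=\tilde z-\varpi$. As functions of $\tilde z$, the first three terms of the integrand in \eqref{E:Lambdamod} are
\[
2\sqrt{\frac cs}\left(\sqrt\kappa-r\right),\qquad-\left(\frac{\kappa}{4cs}\right)^{\frac14},\qquad\frac{2\omega_2}s-2c\left(\sqrt\kappa\right)'-cg''.
\]
We have $\int_0^\infty(\sqrt\kappa-r)\,dz=\log4$ and $\int_0^\infty\kappa^{1/4}dz=\mathrm B(\frac14,\frac12)$. For the first two terms, the integrals over the omitted ends of $(0,\infty)$ converge as $s\to0$.

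In the third term the double poles at $0$ cancel, so $e_2=-\frac98$ at $\tilde z=0$. At $\tilde z=\infty$ we have $e_2=-\frac{42+13\sqrt2}{64}$, as in \eqref{E:ends}. The two ends of the integral have logarithmic lengths $\frac12\log s^{-1}$ and $\log s^{-1}$. So this term contributes
\[
\left(\frac9{16}+\frac{42+13\sqrt2}{64}\right)\log s+\text{const}+o(1).
\]
The fourth term is $O(s^{1/4}(\tilde z^{-3/2}+e^{\tilde z/4}))$. Its integral converges as $s\to0$, by dominated convergence in the variable $\tilde z/\varpi$ at the lower end and $\tilde z-sm_1$ at the upper end. Inserting these evaluations and \eqref{E:Fmod} into \eqref{E:modfinal} completes the proof.\qed

\end{document}
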